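\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbbm 1}
\newcommand{\e}{\mathrm e}
\newcommand{\kk}{\mathsf k}
\newcommand{\mm}{\mathsf m}
\newcommand{\zz}{\mathfrak z}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[BBM with an arbitrary speed function]{The extremes of branching Brownian motion with an arbitrary speed function}
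\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limiting law of the maximum and the limiting extremal process of variable speed branching Brownian motion for speed functions of arbitrary shape, which may depend on the time horizon. Seen from the median of the maximum, the limit depends on four numbers only: the slopes of the speed function and of its concave hull at the two ends. It is a decorated Cox process whose intensity is built from a martingale limit and an independent stable variable. Strictly concave speed functions are included. For perturbations of standard branching Brownian motion we also express the centring through one Brownian bridge. This extends the two-speed results of Bovier and Hartung to perturbations of any shape, and it yields their critical window and corrections of polynomial order.
\end{abstract}

\maketitle

\section{Introduction}

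Branching Brownian motion (BBM) is the basic example of a log-correlated field. Its correlations are just strong enough to affect its extremes. Variable speed BBM \cite{DS} allows one to make them weaker or stronger.

Let particles branch at rate one into $k\ge1$ particles with probability $p_k$, where $\sum_kkp_k=2$ and $K=\sum_kk(k-1)p_k<\infty$. A \emph{speed function} is a non-decreasing, right-continuous map $A:[0,1]\to[0,1]$ with $A(0)=0$ and $A(1)=1$. Given a horizon $t$ and a speed function $A_t$, put
\[
V_t(s)=tA_t(s/t),\qquad \hat V_t(s)=t-V_t(t-s),\qquad 0\le s\le t.
\]
Each line of descent moves like $B_{V_t(s)}$, where $B$ is a Brownian motion, and lines move independently after they split. We write $\tilde x_k(s)$ for the positions and $\tM_t=\max_k\tilde x_k(t)$. For standard BBM, $A_t(x)=x$, we write $x_k(s)$ and $M_s$.

For a fixed speed function $A$, the following is known.
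\begin{itemize}
\item[(i)] Let $A(x)=x$ and $\mm(t)=\sqrt2t-\frac3{2\sqrt2}\ln t$. By \cite{Br78,Br83,LS},
\begin{equation}\label{LS}
\P(M_t-\mm(t)\le y)\to\E\bigl[\exp\bigl(-C_*Z\e^{-\sqrt2y}\bigr)\bigr],
\end{equation}
where $C_*>0$ and $Z$ is the limit of the derivative martingale $\sum_k(\sqrt2s-x_k(s))\e^{\sqrt2x_k(s)-2s}$. The extremal process was found in \cite{ABBS,ABK}.
\item[(ii)] If $A(x)<x$ on $(0,1)$ and $A'(0)<1<A'(1)$, the correction to $\sqrt2t$ is $-\frac1{2\sqrt2}\ln t$. The extremal process is known in this case, and also for two speeds \cite{BH14,BH15}.
\item[(iii)] If $A$ is smooth and strictly concave, the correction has order $t^{1/3}$ \cite{FZ}. Maillard and Zeitouni \cite{MZ} computed the centring up to $O(1)$ and proved that the recentred maximum converges. We know of no result on the extremal process in this case.
\end{itemize}

To study the passage between these regimes, Bovier and Hartung \cite{BH20} took the speeds $1\pm t^{-\alpha}$ on $[0,t/2]$ and $1\mp t^{-\alpha}$ on $[t/2,t]$. For $0<\alpha<1/2$ they found the logarithmic correction and showed that the extremal process is that of standard BBM. The most general extension we know of is due to Alban, Bovier, Gros and Hartung \cite{ABGH}. It covers concave piecewise linear $A_t$ with a fixed number of pieces, and $A_t$ that stay well below the diagonal and are almost linear near $0$ and $1$. Both classes require polynomial rates. Step functions were treated earlier in \cite{KS}.

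Here we drop all conditions on the shape and on the rate.

\begin{assumption}\label{ass}
There are $\sigma_b\in[0,\infty)$, $\sigma_e\in(0,\infty]$ and $\bar\sigma_b,\bar\sigma_e\in(0,\infty)$ such that, as $t\uparrow\infty$,
\begin{gather}
V_t(s)\to\sigma_b^2s\quad\text{and}\quad\hat V_t(s)\to\sigma_e^2s\qquad\text{for every fixed }s>0,\label{A1}\\
\sup_{1\le s\le t}V_t(s)/s\to\bar\sigma_b^2\quad\text{and}\quad\inf_{1\le s\le t}\hat V_t(s)/s\to\bar\sigma_e^2.\label{A2}
\end{gather}
\end{assumption}

This holds for \emph{every} fixed speed function with one-sided derivatives $A'(0)<\infty$ and $A'(1)\in(0,\infty]$. In that case $\sigma_b^2,\sigma_e^2$ are these derivatives, and $\bar\sigma_b^2,\bar\sigma_e^2$ are the derivatives of the concave hull at $0$ and $1$. It also holds, with all four numbers equal to one, whenever the speed $A_t'$ tends to one uniformly, however slowly. We set
\[
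\theta_b=\frac{\sqrt2}{\bar\sigma_b}\le\sqrt2,\quad\theta_e=\frac{\sqrt2}{\bar\sigma_e}\ge\sqrt2,\quad\lambda=\sigma_b\theta_b\le\sqrt2,\quad\mu=\sigma_e\theta_e\ge\sqrt2,\quad\nu=\frac{\theta_b}{\theta_e}\le1.
\]

\subsection*{Localisation.}
We do not follow the extremal particles through the bulk of the time interval. The law of the maximum is decided near time $0$. We trap the corresponding solution of the F-KPP equation between travelling waves, in the order of steepness. The rest of the extremal process is decided near time $t$. The paths that dominate the Feynman--Kac formula finish with slope $\theta_e$ per unit of variance. Along such paths, changing the test function has the same effect as a translation, and concavity of the nonlinearity carries this fact back to time $0$.

The order of steepness goes back to \cite{KPP,McK,Br83}. It was used for inhomogeneous equations in \cite{Nad,CDO}. The Feynman--Kac method, and the idea that a barrier may be moved slightly at no cost, are Bramson's \cite{Br83}. The link between translations of Laplace functionals and decorated Poisson processes was developed in \cite{SZ}.

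\subsection*{Main results.}
For $0\le\lambda<\sqrt2$, let $W_\lambda>0$ be the a.s.\ limit of the martingale $\sum_k\e^{\lambda x_k(s)-(1+\lambda^2/2)s}$, and let $W_{\sqrt2}=Z$. Define $c_\lambda$ by $\E\,\e^{-c_\lambda W_\lambda}=1/2$. Let $m_t$ be the median of $\tM_t$.

\begin{theorem}\label{thm:max}
Under Assumption \ref{ass}, for all $y\in\R$,
\[
\lim_{t\uparrow\infty}\P\bigl(\tM_t-m_t\le y\bigr)=\E\bigl[\exp\bigl(-c_\lambda W_\lambda\e^{-\theta_by}\bigr)\bigr].
\]
\end{theorem}

For $\sqrt2\le\mu<\infty$, let $\DD_\mu$ be the limit in law of $\sum_k\dirac_{x_k(r)-M_r}$ conditioned on $M_r>\mu r$. Let $\DD$ be $\DD_\mu$ dilated by $\sigma_e$, and let $\DD=\dirac_0$ if $\sigma_e=\infty$. Let $S_\nu$ be independent of $W_\lambda$ with $\E\,\e^{-aS_\nu}=\e^{-a^\nu}$, so that $S_1=1$.

\begin{theorem}\label{thm:ext}
Under Assumption \ref{ass}, the process $\sum_k\dirac_{\tilde x_k(t)-m_t}$ converges in law, jointly with its maximum, to $\sum_{i,j}\dirac_{\eta_i+\Delta^{(i)}_j}$. Here the $\eta_i$ are the atoms of a Cox process with intensity
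\[
(c_\lambda W_\lambda)^{1/\nu}\,S_\nu\;\theta_e\e^{-\theta_ex}\,dx,
\]
and the $\sum_j\dirac_{\Delta_j^{(i)}}$ are independent copies of $\DD$.
\end{theorem}

\begin{remark}
If all four numbers equal one, the limit is the extremal process of standard BBM. For a fixed concave $A$ we have $\lambda=\mu=\sqrt2$ and $\nu=\sqrt{A'(1)/A'(0)}$. This gives the extremal process in case (iii). The stable variable is what remains of the Poisson cascades of \cite{BK,BH14} when the genealogy is forgotten.
\end{remark}

Next we identify $m_t$ for perturbations of standard BBM. Let $\delta_t\ge0$ be the smallest number such that
\[
A_t(x)\le x+\delta_t\min(x,1-x)\quad\text{for all }x\in[0,1].
\]
Let $\bar V_t$ be the concave hull of $V_t$, and put
\[
\theta_t(s)=\sqrt{2/\bar V_t'(s)},\qquad D_t(s)=\tfrac12\theta_t(s)\bigl(\bar V_t(s)-V_t(s)\bigr).
\]
With a Brownian bridge $\zz$ from $0$ to $0$ in time $t$, define $\ell_t$ and $m_t^*$ by
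\begin{gather}
\e^{-\ell_t}=\frac1{2\sqrt t}\,\E\Bigl[\e^{-\int_0^t\zz(V_t(s))\,d\theta_t(s)}\,;\ \zz(V_t(s))\ge-1-D_t(s)\ \ \forall s\le t\Bigr],\label{ell}\\
m_t^*=\sqrt2\int_0^t\sqrt{\bar V_t'(s)}\,ds-\frac{\ell_t}{\sqrt2}.\notag
\end{gather}
For standard BBM, $m_t^*=\mm(t)+o(1)$. Let $y_*$ be the median of the limit law in \eqref{LS}.

\begin{theorem}\label{thm:cent}
Let the $A_t$ be continuous and satisfy \eqref{A1} with $\sigma_b=\sigma_e=1$, and let $\delta_t\to0$. Then, for large $t$, $\frac12\ln t\le\ell_t\le C\ln t+C(\delta_t^2t)^{1/3}$, and
\[
m_t=m_t^*+y_*+O\bigl(\delta_t\ell_t+\sqrt{\delta_t\ell_t}\bigr)+o(1).
\]
In particular, if $\delta_t\ell_t\to0$, then $\sum_k\dirac_{\tilde x_k(t)-m_t^*}$ has the same limit as $\sum_k\dirac_{x_k(t)-\mm(t)}$.
\end{theorem}

The condition $\delta_t\ell_t\to0$ holds in each of the following cases:
\begin{itemize}
\item $A_t(x)\le x$ for all $x$;
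\item $\delta_t=o(t^{-1/5})$;
\item the concave hull has a bounded number of linear pieces and $\delta_t\ln t\to0$.
\end{itemize}
So it holds in \cite{BH20} and for all continuous speed functions in \cite{ABGH}. We give two explicit consequences.

\begin{corollary}\label{cor}
{\rm(a)} Take the speeds $\sigma_1^2=1+a/\sqrt t$ on $[0,t/2]$ and $\sigma_2^2=1-a/\sqrt t$ on $[t/2,t]$. Assume that $a=a_t$ satisfies $a=o(\sqrt t)$ and $a^+=o(\sqrt t/\ln t)$. Then $m_t=m_t^*+y_*+o(1)$ and, with $N$ standard normal,
\[
\e^{-\ell_t}\sim 2t^{-3/2}\,\e^{(a^+)^2/4}\,\E\Bigl[\bigl((N-a/\sqrt2)^+\bigr)^2\Bigr].
\]
{\rm(b)} Let $A_t(x)=x+t^{-\alpha}x(1-x)$ with $0<\alpha<1/2$, and let $-\omega_1=-2.338\dots$ be the largest zero of the Airy function. Then, up to an error $O(t^{(1-5\alpha)/3})+o(1)$,
\[
m_t=\sqrt2\,t\int_0^1\!\sqrt{A_t'(x)}\,dx-\frac{\omega_1}{\sqrt2}\,t^{(1-2\alpha)/3}-\frac{1+\alpha}{\sqrt2}\ln t+\frac{\ln(2\sqrt\pi)}{\sqrt2}+y_*.
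\]
\end{corollary}

\begin{remark}
In (a), fixed $a$ describes the critical case $\alpha=1/2$, which the limit theorems of \cite{BH20} leave out. For $\alpha<1/2$, the choices $a=-t^{1/2-\alpha}$ and $a=t^{1/2-\alpha}$ give $\e^{-\ell_t}\sim t^{-1/2-2\alpha}$ and $\e^{-\ell_t}\sim\frac8{\sqrt\pi}t^{-3+3\alpha}$. These are the corrections of \cite{BH20}. The constant $8/\sqrt\pi$ agrees with \cite{ABGH}. The arXiv version of \cite{BH20} has $2/\sqrt\pi$, because $\int_0^\infty z^2\e^{-\sqrt2z}dz=2^{-1/2}$ is evaluated there as $2^{-5/2}$.
\end{remark}

\begin{remark}
Our results on the centring are less complete than those on the limit laws. If $\delta_t\ell_t$ does not tend to zero, Theorem \ref{thm:cent} gives the correction only up to a factor $1+o(1)$. Outside the setting of that theorem we do not compute $m_t$.
\end{remark}

\subsection*{Outline of the paper.}
Section 2 collects known facts and one consequence of them. Theorem \ref{thm:max} is proved in Section 3 and Theorem \ref{thm:ext} in Section 4. Section 5 contains the proofs of Theorem \ref{thm:cent} and Corollary \ref{cor}.

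\section{Preliminaries about BBM}

We drop the index $t$ when there is no risk of confusion, and $t$ is always large. The constant $C$ may change from line to line. We write $\varphi_v$ for the centred Gaussian density of variance $v$.

For $s\le s'\le t$ and measurable $g:\R\to[0,1]$, let
\[
T_{s,s'}g(x)=1-\E\prod_k\bigl(1-g(x-X_k)\bigr),\qquad u^g(s,\cdot)=T_{s,t}g,
\]
where the $X_k$ are the displacements during $[s,s']$ of the descendants of one particle. The operators $T_{s,s'}$ are monotone, commute with translations, and satisfy $T_{s,s'}T_{s',s''}=T_{s,s''}$. With $H=\1_{(-\infty,0)}$ we have $u^H(0,x)=\P(\tM_t>x)$. Let $\GG$ be the set of non-increasing $g$ that equal $1$ on some left half-line and $0$ on some right half-line.

The F-KPP nonlinearity $F(u)=1-u-\sum_kp_k(1-u)^k$ is concave. Hence $\kk(u)=F(u)/u$ is non-increasing, and $0\le1-\kk(u)\le\min(1,Ku)$. Conditioning on the first branching gives the F-KPP equation in integral form. Iterating that equation gives the Feynman--Kac formula: for $u(r,\cdot)=T_{r,s'}g$,
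\begin{equation}\label{FK}
u(s,x)=\E_{s,x}\Bigl[\exp\Bigl(\int_s^{s'}\kk(u(r,\xi_r))\,dr\Bigr)g(\xi_{s'})\Bigr],\qquad\xi_r=x+B_{V(r)-V(s)}.
\end{equation}
No regularity of $V$ is needed. We use two standard comparison principles.

\smallskip\noindent\textbf{(S)} If $V\le\widetilde V$ on $[0,t]$ and $V(t)=\widetilde V(t)$, then the maximum for $V$ is stochastically larger than the maximum for $\widetilde V$. This is Slepian's lemma, applied conditionally on the tree.

\smallskip\noindent\textbf{(M)} Reweight a Brownian motion or bridge by a product of non-negative functions of its positions at single times, or by a limit of such products. Examples are the weight in \eqref{FK} and the indicator of staying above a curve. The resulting law increases stochastically if the starting point or the end point is raised, or if a further increasing weight of this kind is inserted. This is the Holley--FKG inequality for totally positive kernels \cite{KR}.

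\smallskip
Under Assumption \ref{ass} there are sequences $s_t,s_t'\to\infty$ with
\begin{equation}\label{seq}
V(s_t)/s_t\to\bar\sigma_b^2,\qquad\hat V(s_t')/s_t'\to\bar\sigma_e^2.
\end{equation}
Indeed, if $\sigma_b<\bar\sigma_b$, then near-maximisers in \eqref{A2} tend to infinity by \eqref{A1}. If $\sigma_b=\bar\sigma_b$, any sequence that grows slowly enough will do. The same argument applies to $\hat V$.

We turn to standard BBM. Put $\Omega_\lambda(x)=1-\E\exp(-c_\lambda W_\lambda\e^{-x})$. For $0<\lambda\le\sqrt2$, the function $w(x)=\Omega_\lambda(\lambda x)$ is the unique decreasing solution of
\[
\tfrac12w''+\bigl(\tfrac\lambda2+\tfrac1\lambda\bigr)w'+F(w)=0,\qquad w(-\infty)=1,\quad w(0)=\tfrac12,\quad w(\infty)=0;
\]
see \cite{LS,Ky}. By uniqueness, it depends continuously on $\lambda\in(0,\sqrt2]$. Also $\Omega_{\sqrt2}(x)\le C(1+x)\e^{-x}$ for $x\ge0$.

Let $U^g(r,x)=1-\E\prod_k(1-g(x-x_k(r)))$. The next result is due to Bramson \cite{Br83}, and we quote it in the form given in \cite{ABK}. Part (ii) is Proposition 8.3 of \cite{Br83}.

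\begin{proposition}\label{bramson}
Let $g\in\GG$.

{\rm(i)} Uniformly in $x$, $U^g(r,\mm(r)+x)\to1-\E\exp(-C(g)Z\e^{-\sqrt2x})$ as $r\uparrow\infty$, where
\[
C(g)=\lim_{q\uparrow\infty}\sqrt{2/\pi}\int_0^\infty U^g(q,y+\sqrt2q)\,\e^{\sqrt2y}y\,dy\in(0,\infty).
\]

{\rm(ii)} There are $\Gamma_q\downarrow1$ such that, for large $q$, $r\ge8q$ and $x=\sqrt2r+X\ge\mm(r)+8q$, we have $\Gamma_q^{-1}\le U^g(r,x)/\Psi_q^g(r,x)\le\Gamma_q$, where
\[
\Psi^g_q(r,x)=\frac{\e^{-\sqrt2X}}{\sqrt{2\pi(r-q)}}\int_0^\infty U^g(q,y+\sqrt2q)\,\e^{\sqrt2y-\frac{(y-X)^2}{2(r-q)}}\Bigl(1-\e^{-2y\frac{x-\mm(r)}{r-q}}\Bigr)dy.
\]
\end{proposition}

In particular, $\P(M_r\ge\sqrt2r-C\ln(2+r))\ge1/2$ for all $r\ge0$. We also need the following fact, from \cite{ABK} for $\mu=\sqrt2$ and from \cite{CR,BH14} for $\mu>\sqrt2$.

\smallskip\noindent\textbf{(D)} Conditioned on $M_r>\mu r$, the pair $(M_r-\mu r,\sum_k\dirac_{x_k(r)-M_r})$ converges in law to an exponential variable of parameter $\mu$ and an independent point process $\DD_\mu$.

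\smallskip
With $\DD_\mu=\sum_j\dirac_{\Delta_j}$, define
\begin{equation}\label{kappa}
\kappa_\mu(g)=\int_\R\mu\e^{-\mu x}\,\E\Bigl[1-\prod_j\bigl(1-g(-x-\Delta_j)\bigr)\Bigr]dx.
\end{equation}
Then $\kappa_\mu(H)=1$ and $\kappa_\mu(g(\cdot-c))=\e^{\mu c}\kappa_\mu(g)$.

\begin{lemma}\label{hom}
Let $g_1,g_2\in\GG$ with $\kappa_\mu(g_1)=\kappa_\mu(g_2)$. Then $U^{g_1}(r,x)/U^{g_2}(r,x)\to1$ whenever $r\to\infty$ and $x/r\to\mu$.
\end{lemma}

\begin{proof}
Suppose first that $x-\mm(r)\to\infty$, and put $a=\mu-\sqrt2$. For fixed $q$, the function $U^g(q,\cdot)$ has a Gaussian tail. So dominated convergence gives $\Psi_q^g/\Psi_q^H\to J_q(g)/J_q(H)$, where
\[
J_q(g)=\int_0^\infty U^g(q,y+\sqrt2q)\,\e^{\sqrt2y}\,\frac{\sinh(ay)}a\,dy,
\]
and the fraction is read as $y$ if $a=0$. Let $q\uparrow\infty$ in Proposition \ref{bramson}(ii). We see that $U^g(r,x)/U^H(r,x)$ has a limit $\kappa'(g)\in(0,\infty)$, which does not depend on the choice of $x$. If $\mu=\sqrt2$, then $\kappa'(g)=C(g)/C(H)$.

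If $g$ vanishes on $[0,\infty)$, then $\kappa'(g)=\kappa_\mu(g)$ by (D). For $c\le0$ it follows that $\kappa'(g(\cdot-c))=\kappa'(g)\kappa'(H(\cdot-c))=\e^{\mu c}\kappa'(g)$, for every $g\in\GG$. Hence $\kappa'=\kappa_\mu$ on $\GG$, and the claim follows.

By passing to subsequences, it remains to treat the case where $x-\mm(r)$ is bounded above. Then $\mu=\sqrt2$ and $C(g_1)=C(g_2)$, so Proposition \ref{bramson}(i) applies.
\end{proof}

\section{The law of the maximum. Proof of Theorem \ref{thm:max}}

\subsection{Steepness}
Let $f,g:\R\to[0,1]$ be non-increasing. We say that $f$ is \emph{steeper} than $g$, and write $f\succ g$, if there are no $a\in\R$ and $x<x'$ with $f(x+a)<g(x)$ and $f(x'+a)>g(x')$. This relation survives translations of either function and pointwise limits. Clearly $H\succ g$ for every $g$.

Suppose that $f\succ g$, that both are continuous, that one is strictly decreasing, and that $f(0)=g(0)$. Then
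\begin{equation}\label{cross}
f\ge g\ \text{ on }(-\infty,0],\qquad f\le g\ \text{ on }[0,\infty).
\end{equation}
Otherwise a small translation would produce a forbidden pair $x<x'$.

\begin{lemma}\label{steep}
If $f\succ g$, then $T_{s,s'}f\succ T_{s,s'}g$.
\end{lemma}

\begin{proof}
Approximate $V$ on $[s,s']$ by step functions with the same total increment. Given the tree, the covariances converge, so $T_{s,s'}f$ and $T_{s,s'}g$ converge pointwise. For a step function, $T_{s,s'}$ is a composition of Gaussian convolutions and of maps $u\mapsto1-G(1-u)$, where $G$ is a generating function. The latter maps are increasing, so they preserve $\succ$.

For the convolutions, let $d=f(\cdot+a)-g$. Either $d$ has constant sign, and there is nothing to prove, or there is $x_0$ with $(z-x_0)d(z)\le0$ for all $z$. In the second case
\[
\frac{(d*\varphi_v)(x)}{\varphi_v(x-x_0)}=\int d(z)\,\e^{(z-x_0)(x-x_0)/v-(z-x_0)^2/2v}\,dz
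\]
is non-increasing in $x$. So $d*\varphi_v$ cannot pass from negative to positive values.
\end{proof}

\subsection{Control of the additive martingale}
Let $W^\theta(s)=\sum_k\e^{\theta\tilde x_k(s)-s-\theta^2V(s)/2}$.

\begin{lemma}\label{mart}
For $0<\theta<\theta_b$, $W^\theta(t)$ converges in law to $W_{\theta\sigma_b}$.
\end{lemma}

\begin{proof}
Choose $p\in(1,2]$ with $p\theta^2<\theta_b^2$, and let $1\le s\le s'\le s+1$. Given the process up to time $s$, the increment $W^\theta(s')-W^\theta(s)$ is a sum of independent centred terms. Apply the von Bahr--Esseen inequality, and then $(\sum_{k\le n}w_k)^p\le n^{p-1}\sum_kw_k^p$ inside each subtree. Since $K<\infty$, we get
\[
\E|W^\theta(s')-W^\theta(s)|^p\le C\,\e^{-(p-1)(s-p\theta^2V(s)/2)}\,\e^{p(p-1)\theta^2(V(s')-V(s))/2}.
\]
By \eqref{A2} this is at most $C\e^{-cs}$ with $c>0$. So $W^\theta(t)-W^\theta(s)\to0$ in $L^p$ as $s\uparrow\infty$, uniformly in large $t$. For fixed $s$, \eqref{A1} shows that $W^\theta(s)$ converges in law to the additive martingale of standard BBM with parameter $\theta\sigma_b<\sqrt2$.
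\end{proof}

The function $w_t(x)=1-\E\exp(-W^\theta(t)\e^{-\theta x})$ is a translate of $T_{0,t}g$ for $g(x)=1-\exp(-\e^{-\theta x})$. By Lemma \ref{steep},
\begin{equation}\label{steeper}
u^H(0,\cdot)\succ w_t.
\end{equation}
By Lemma \ref{mart}, the point where $w_t=1/2$ stays bounded. Since $w_t(x)\le\e^{-\theta x}$, \eqref{cross} gives
\begin{equation}\label{tail}
\P(\tM_t>m_t+x)\le C_\theta\,\e^{-\theta x}\qquad\text{for all }x\in\R,\ 0<\theta<\theta_b.
\end{equation}

\subsection{An upper bound on the steepness}

\begin{lemma}\label{flat}
For fixed $s,y\ge0$, we have $u^H(s,x+y)\ge\e^{-\theta_by}u^H(s,x)-o(1)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Take $s_t$ from \eqref{seq} and put $v=V(s_t)-V(s)$. By \eqref{FK}, $u^H(s,x)=\int\varphi_v(x-z)\Xi(x,z)\,dz$, where
\[
\Xi(x,z)=\E_{s,x}\Bigl[\exp\Bigl(\int_s^{s_t}\kk(u^H(r,\xi_r))\,dr\Bigr)\Bigm|\xi_{s_t}=z\Bigr]u^H(s_t,z)\le\e^{s_t}.
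\]
Raising $x$ raises the bridge, and $\kk(u^H(r,\cdot))$ is non-decreasing. So $\Xi$ is non-decreasing in $x$. Fix $\theta>\theta_b$. If $x-z\le\theta v$, then $\varphi_v(x+y-z)\ge\e^{-\theta y-y^2/2v}\varphi_v(x-z)$. Therefore
\[
u^H(s,x+y)\ge\e^{-\theta y-y^2/2v}\bigl(u^H(s,x)-\e^{s_t-\theta^2v/2}\bigr).
\]
Since $v/s_t\to2/\theta_b^2$, the last exponential tends to zero. Let $\theta\downarrow\theta_b$.
\end{proof}

\subsection{Conclusion of the proof}
By Helly's theorem, every sequence of horizons has a subsequence along which $u^H(s,m_t+\cdot)$ converges pointwise to some $\Phi_s$, for all integers $s\ge0$. By Lemma \ref{flat},
\[
\Phi_s(x+y)\ge\e^{-\theta_by}\Phi_s(x)\qquad\text{for }y\ge0.
\]
So $\Phi_s$ is continuous, the convergence is locally uniform, and $h\succ\Phi_s$ for $h(x)=\min(1,\e^{-\theta_bx})$. By \eqref{A1}, $\Phi_0=T^b_s\Phi_s$, where $T_s^b$ is the operator of the BBM $\sigma_bx_k$ run for time $s$. Hence $T_s^bh\succ\Phi_0$ and $T_s^bH\succ\Phi_0$ for every $s$.

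If $\lambda=\sqrt2$, then translates of $T^b_sH$ converge to $\Omega_\lambda(\theta_b\,\cdot)$ by \eqref{LS}. If $\lambda<\sqrt2$, put $w_k=\e^{\lambda x_k(s)-(1+\lambda^2/2)s}$. Then $\max_kw_k\to0$ and $\sum_kw_k\to W_\lambda$ a.s., so
\[
T_s^bh\Bigl(x+\frac{1+\lambda^2/2}{\theta_b}s\Bigr)=1-\E\prod_k\bigl(1-\min(1,\e^{-\theta_bx}w_k)\bigr)\to1-\E\exp(-W_\lambda\e^{-\theta_bx}).
\]
In both cases $\Omega_\lambda(\theta_b\,\cdot)\succ\Phi_0$. On the other hand, \eqref{steeper} and Lemma \ref{mart} give $\Phi_0\succ\Omega_{\theta\sigma_b}(\theta\,\cdot)$ for every $\theta<\theta_b$.

All three functions equal $1/2$ at $0$. By \eqref{cross}, $\Phi_0(x)$ lies between $\Omega_\lambda(\theta_bx)$ and $\Omega_{\theta\sigma_b}(\theta x)$. Letting $\theta\uparrow\theta_b$ gives $\Phi_0=\Omega_\lambda(\theta_b\,\cdot)$. This proves Theorem \ref{thm:max}.\qed

\section{The Laplace functional. Proof of Theorem \ref{thm:ext}}

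Define $\kappa(g)$ as in \eqref{kappa}, with $\theta_e$ and $\DD$ in place of $\mu$ and $\DD_\mu$. Thus $\kappa(g)=\kappa_\mu(g(\sigma_e\,\cdot))$ if $\sigma_e<\infty$, and $\kappa(g)=\int\theta_e\e^{\theta_ez}g(z)\,dz$ if $\sigma_e=\infty$. The aim of this section is the following result.

\begin{proposition}\label{shift}
If $g_1,g_2\in\GG$ and $\kappa(g_1)=\kappa(g_2)$, then $\sup_x|u^{g_1}(0,x)-u^{g_2}(0,x)|\to0$.
\end{proposition}

Write $v_s=t-V(s)$ for the variance that remains at time $s$. Let $Q^g_{s,x}$ be the law of $(\xi_r)_{s\le r\le t}$ whose density with respect to $\P_{s,x}$ is
\[
\exp\Bigl(\int_s^t\kk(u^g(r,\xi_r))\,dr\Bigr)\,\frac{g(\xi_t)}{u^g(s,x)}.
\]

\subsection{Localisation of paths}

\begin{lemma}\label{loc}
Let $g\in\GG$ and $a,\eps>0$. There is $C=C(g,a,\eps)$ such that, for all large $t$ and all $s\le s'$ with $v_{s'}\ge1$:
\begin{itemize}
\item[(i)] if $x\ge av_s$, then $Q^g_{s,x}(\xi_{s'}<(a-\eps)v_{s'})\le C/v_{s'}$;
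\item[(ii)] if $x\le av_s$ and $a\ge\theta_e+\eps$, then $Q^g_{s,x}(\xi_{s'}>(a+\eps)v_{s'})\le C/v_{s'}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (M) we may take $x=av_s$. Let $P$ be the law proportional to $g(\xi_t)\P_{s,x}$. Under $P$, the density of $\xi_t$ is proportional to $g(z)\e^{az-z^2/2v_s}$, so its second moment is bounded. Moreover
\[
\xi_r=av_r+(1-v_r/v_s)\,\xi_t+\zz(v_r),
\]
where $\zz$ is an independent bridge of length $v_s$. By Chebyshev's inequality,
\[
P(|\xi_{s'}-av_{s'}|>\eps v_{s'})\le C/v_{s'}.
\]
The weight $\exp(\int\kk(u^g))$ is increasing in the path, so $Q^g_{s,x}$ dominates $P$ by (M). This proves (i).

For (ii) it suffices to show that $dQ^g_{s,x}/dP\le C$. Put $\theta=a-\eps/2>\theta_e$. For a large constant $C'$, the event $\{\xi_r\ge\theta v_r-C'\ \forall r\}$ has $P$-probability at least $1/2$. On this event, the many-to-one lemma and \eqref{A2} give
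\[
u^g(r,\xi_r)\le C\e^{t-r+\theta^2v_r/2-\theta\xi_r}\le C\e^{t-r-\theta^2v_r/2}\le C\e^{-c(t-r)}
\]
for some $c>0$. Hence $Y=\int_s^t(1-\kk(u^g(r,\xi_r)))\,dr\le C$ there. Since $Y\ge0$, it follows that $dQ_{s,x}^g/dP=\e^{-Y}/E_P[\e^{-Y}]\le C$.
\end{proof}

\subsection{Recursive structure}

\begin{lemma}\label{comp}
Let $s\le s'$, $0<c\le1$ and $\Lambda\subset\R$ be a Borel set. If $u^{g_1}(s',\cdot)\ge c\,u^{g_2}(s',\cdot)$ on $\Lambda$, then
\[
u^{g_1}(s,x)\ge c\,u^{g_2}(s,x)\,Q^{g_2}_{s,x}(\xi_{s'}\in\Lambda).
\]
\end{lemma}

\begin{proof}
Let $\tilde u(r,\cdot)=T_{r,s'}(c\1_\Lambda u^{g_2}(s',\cdot))$. By monotonicity, $\tilde u\le u^{g_1}$ and $\tilde u\le u^{g_2}$. The second inequality gives $\kk(\tilde u)\ge\kk(u^{g_2})$. Insert this into \eqref{FK} for $\tilde u(s,x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
Write $u_i=u^{g_i}$ and fix $\eta\in(0,1)$. We go back from time $t$ to time $0$ in three steps.

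\emph{Step 1.} There is $\eps\in(0,1/4)$ with the following property. For every $C''$ and all large $t$ there is a time $s''$, with $t-s''$ bounded and $v_{s''}\ge C''$, such that
\begin{equation}\label{step1}
u_1(s'',x)\ge(1-\eta)u_2(s'',x)\qquad\text{if }|x-\theta_ev_{s''}|\le3\eps v_{s''}.
\end{equation}
Suppose that $\sigma_e<\infty$, and take $s''=t-R$ with $R$ large and fixed. By \eqref{A1}, $v_{s''}\to\sigma_e^2R$, and $u_i(s'',x)\to U^{g_i(\sigma_e\cdot)}(R,x/\sigma_e)$ locally uniformly. The limit is continuous and positive, and $\theta_e\sigma_e^2R=\sigma_e\mu R$. So \eqref{step1} follows from Lemma \ref{hom}, with an $\eps$ that does not depend on $R$.

If $\sigma_e=\infty$, choose $t-s''\to0$ so slowly that $v=v_{s''}\to\infty$. By \eqref{FK},
\[
u_i(s'',x)=(1+o(1))\,\varphi_v(x)\int g_i(z)\e^{zx/v-z^2/2v}dz.
\]
The integral tends to $\kappa(g_i)/\theta_e$ as $x/v\to\theta_e$, which again gives \eqref{step1}.

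\emph{Step 2.} The function $r\mapsto(\hat V(r)+1)/r$ is lower semicontinuous on $(0,t]$ and tends to infinity at $0$. Let $\varsigma^2$ be its minimum, attained at $r_t$. By \eqref{seq}, $\limsup\varsigma\le\bar\sigma_e$. By \eqref{A1}, the infimum over $r\le R$ is asymptotically at least $\sigma_e^2+1/R$. Hence $r_t\to\infty$, and then $\varsigma\to\bar\sigma_e$ by \eqref{A2}.

Put $s'=t-r_t$ and $v'=v_{s'}=\varsigma^2r_t-1$. By minimality,
\[
V(s'+r)-V(s')\le\min(\varsigma^2r,v')\qquad\text{for }0\le r\le r_t.
\]
By (S), the maximal displacement during $[s',t]$ is stochastically larger than $\varsigma M_{v'/\varsigma^2}$. The latter is $(\theta_e+o(1))v'$ in probability. Thus $u_1(s',x)\ge1-\eta$ for $x\le(\theta_e-\eps)v'$.

Now let $(\theta_e-\eps)v'\le x\le(\theta_e+2\eps)v'$. If $C''$ is large, Lemma \ref{loc} shows that $\xi_{s''}$ lies in the window of \eqref{step1} with $Q^{g_2}_{s',x}$-probability at least $1-\eta$. Lemma \ref{comp} and the previous paragraph now give
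\[
u_1(s',x)\ge(1-\eta)^2u_2(s',x)\qquad\text{for all }x\le(\theta_e+2\eps)v'.
\]

\emph{Step 3.} Since $v'\to\infty$, Lemma \ref{loc}(ii) and Lemma \ref{comp} give $u_1(0,x)\ge(1-\eta)^3u_2(0,x)$ for $x\le(\theta_e+\eps)t$. For larger $x$, $u_2(0,x)\to0$ uniformly by the many-to-one lemma, because $\theta_e\ge\sqrt2$. Hence $\limsup_t\sup_x(u_2-u_1)(0,x)\le3\eta$. Let $\eta\downarrow0$, and exchange the roles of $g_1$ and $g_2$.
\end{proof}

\subsection{Conclusion of the proof}
Let $\phi=\sum_{i=1}^Ja_i\1_{(y_i,\infty)}$ with $a_i>0$, and suppose first that $a_J=\infty$. Then $g(x)=1-\e^{-\phi(-x)}$ belongs to $\GG$, and
\[
\E\exp\Bigl(-\sum_k\phi(\tilde x_k(t)-m_t)\Bigr)=1-u^g(0,m_t).
\]
Choose $c$ with $\kappa(g)=\e^{\theta_ec}=\kappa(H(\cdot-c))$. By Proposition \ref{shift} and Theorem \ref{thm:max},
\begin{align*}
1-u^g(0,m_t)=\P(\tM_t\le m_t-c)+o(1)&\to\E\exp\bigl(-c_\lambda W_\lambda\,\kappa(g)^\nu\bigr)\\
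&=\E\exp\bigl(-(c_\lambda W_\lambda)^{1/\nu}S_\nu\,\kappa(g)\bigr).
\end{align*}
By the definition of $\kappa$, this is the Laplace functional of the claimed limit. The maximum is tight, so letting $y_J\uparrow\infty$ removes the condition $a_J=\infty$. Thus the numbers of points in any finitely many right half-lines converge jointly in law. This proves Theorem \ref{thm:ext}.\qed

\section{The order of the maximum. Proof of Theorem \ref{thm:cent}}

Under the hypotheses of Theorem \ref{thm:cent}, Assumption \ref{ass} holds with all four numbers equal to one. Write $v_*=\min(v,t-v)$ and $\ell=\ell_t$, and put $\delta=\max(\delta_t,\sqrt{\ln t/t})$. Then $V(s)\le s+\delta s_*$, and the non-decreasing function $\theta=\theta_t$ equals $\sqrt2+O(\delta)$.

The measure $d\theta$ is carried by $\{V=\bar V\}$. Integration by parts therefore shows that the following two expressions agree:
\begin{equation}\label{gamma}
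\gamma(s):=\int_0^s\frac{dr}{\theta(r)}+\frac12\int_0^s\theta\,dV=\int_0^s\theta\,dV+D(s).
\end{equation}
In particular $\gamma(t)=\sqrt2\int_0^t(\bar V')^{1/2}ds\le\sqrt2t$, and
\begin{equation}\label{gamma2}
\gamma(s)=\frac{s+V(s)}{\sqrt2}+O(\delta s),\qquad\gamma(t)-\gamma(s)=\frac{t-s+v_s}{\sqrt2}+O(\delta v_s).
\end{equation}

On the event in \eqref{ell}, $\zz\circ V\ge-1$ on the support of $d\theta$. This gives $\ell\ge\frac12\ln t$. For an upper bound, restrict the expectation to $\{0\le1+\zz\le w\}$ with $w=(t/\delta)^{1/3}$. There the weight is at least $\e^{-C\delta w}$. By the eigenfunction expansion, this event has probability at least $\sqrt{2\pi t}\,\frac2w\sin^2(\pi/w)\,\e^{-\pi^2t/2w^2}$. Hence
\begin{equation}\label{ellbound}
\tfrac12\ln t\le\ell\le C\ln t+C(\delta^2t)^{1/3}\le C\delta^2t.
\end{equation}
This proves the bounds on $\ell_t$. It also shows that $\delta\ell\to0$ when $\delta\ne\delta_t$, so it suffices to prove the theorem with $\delta$ in place of $\delta_t$.

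\subsection{Brownian bridges above a curve}
Let $\zeta$ be a Brownian bridge from $y>0$ to $z>0$ in time $t$, and let $\zz$ be $\zeta$ minus its chord. Put
\[
p_b(y,z)=\P(\zeta(v)\ge-b(v)\ \forall v\le t),\qquad b_0(v)=\min\{\gamma(s):V(s)=v\}-\gamma(t)v/t.
\]
Define a concave function $j$ by $j(V(s))=\gamma(t)V(s)/t-\int_0^s\theta\,dV$. Then $0\le j(v)\le C\delta v_*$, and $\gamma(s)-\gamma(t)V(s)/t=D(s)-j(V(s))$. Together with \eqref{A1}, this gives
\begin{equation}\label{b0}
b_0(v)\ge-C\delta v_*,\qquad\sup_{v_*\le R}|b_0(v)|\to0\quad\text{for every fixed }R.
\end{equation}
We have $\int j'\,d\zz=\int\zz(V(s))\,d\theta(s)$. Since $\int\theta^2dV=\int\theta^2d\bar V=2t$, we also have $\frac12\int j'^2=t-\gamma(t)^2/2t$. The Cameron--Martin formula for the shift by $j$ thus turns \eqref{ell} into
\begin{equation}\label{CM}
\e^t\varphi_t(\gamma(t))\,p_{b_0}(1,1)=\sqrt{2/\pi}\,\e^{-\ell}.
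\end{equation}

\begin{lemma}\label{bridge}
Let $b(v)\ge-\delta'v_*$ for some $\delta'\ge0$.
\begin{itemize}
\item[(i)] $\E[\zz(v)\mid\zeta\ge-b]\le\delta'v_*+\sqrt{3v_*}$.
\item[(ii)] Let $f(v)=\psi(v_*)$, where $\psi$ is concave, non-decreasing and Lipschitz, and $\psi(0)=0$. Then
\[
p_{b-f}(y,z)\ge p_b(y,z)\exp\Bigl(-\int_0^{t/2}\psi'(v)\bigl(2\delta'+\sqrt{3/v}+\psi'(v)\bigr)dv\Bigr).
\]
\item[(iii)] As $t\uparrow\infty$, $p_{b_0}(y,z)/p_{b_0}(1,1)\to yz$, locally uniformly in $y,z>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry let $v\le t/2$. By (M) we may raise the end point to $z+\delta't$ and the barrier to the line $v\mapsto\delta'v$. The path then becomes this line plus a three-dimensional Bessel bridge from $y$ to $z$. Such a bridge is bounded by its chord plus the norm of a three-dimensional Brownian bridge from $0$ to $0$. That norm has mean at most $\sqrt{3v}$.

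(ii) By the Cameron--Martin formula and Jensen's inequality,
\[
\frac{p_{b-f}(y,z)}{p_b(y,z)}\ge\exp\Bigl(-\int\E[\zz(v)\mid\zeta\ge-b]\,d(-f')(v)-\frac12\int f'^2\Bigr).
\]
The measure $d(-f')$ is positive. Insert (i) and integrate by parts.

(iii) Fix $R$ and let $b=b_0\1_{(R,t]}$. By \eqref{b0}, $|b-b_0|\le\eta(1-v/t)$ for some $\eta\to0$. So $p_{b_0}(y,z)$ lies between $p_b(y-\eta,z)$ and $p_b(y+\eta,z)$. Decompose $\varphi_t(y-z)p_b(y,z)$ according to $x=\zeta(R)$. The starting point enters only through the factor
\[
\varphi_R(x-y)-\varphi_R(x+y)=2\varphi_R(x)\,\e^{-y^2/2R}\sinh(xy/R).
\]
For two starting points $y,y'$ and $0<x\le R^{3/4}$, the ratio of these factors is $(y/y')(1+O(R^{-1/2}))$. By (i) and Markov's inequality, the values $x>R^{3/4}$ carry a fraction $O(R^{-1/4})$ of the total, for either starting point. Letting $t\uparrow\infty$ and then $R\uparrow\infty$, we get $p_{b_0}(y,z)/p_{b_0}(1,z)\to y$. The other end is treated in the same way.
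\end{proof}

\subsection{Localisation of paths}
Put $m=\max(m_t,\gamma(t)-\ell)$ and $L=\gamma(t)-m$. We shall see at the end that $m=m_t$. Define
\[
\beta(s)=\gamma(s)-LV(s)/t,\qquad\rho(x)=\min(\delta x,\ell)+\ln(2+x),\qquad G(x)=\P(\tM_t>m+x).
\]
By \eqref{tail} and Theorem \ref{thm:max},
\begin{equation}\label{G}
G(x)\le C\e^{-x},\qquad\limsup_tG(x)\le C(1+x)\e^{-\sqrt2x}\quad(x\ge0).
\end{equation}

\begin{lemma}\label{ville}
Start one particle at time $s$ from $x\le\gamma(s)+h$, and stop each line of descent when it hits $\gamma+h$. Give weight $1$ to each stopped particle. Give weight $\e^{-\theta(t)(\gamma(t)+h-x')}$ to each other particle, where $x'$ is its position at time $t$. Then the expected total weight is at most $\e^{-\theta(s)(\gamma(s)+h-x)}$.
\end{lemma}

\begin{proof}
Let $Y_r=\gamma(r)+h-\xi_r$. By \eqref{gamma}, $d(r-\theta Y)=\theta\,d\xi-\frac12\theta^2dV-Y\,d\theta$. So $\e^{r-\theta(r)Y_r}$ is a supermartingale until $Y$ hits $0$. The claim follows from the many-to-one lemma.
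\end{proof}

In particular, some particle reaches $\gamma+h$ with probability at most $\e^{-\theta(0)h}$. Taking $h=1$ shows that $-1\le L\le\ell$.

Let $M'_s=\max_k\tilde x_k(s)$, and let $M''_s$ be the maximal displacement during $[s,t]$ among the descendants of one particle.

\begin{lemma}\label{split}
For all $h\ge0$:
\begin{itemize}
\item[(i)] if $s\le\ell/\delta$, then $\P(M_s''\ge m-\gamma(s)+h)\le2G(h/2-C\rho(s))$;
\item[(ii)] if $v_s\le\ell/\delta$, then $\P(M_s'\ge\gamma(s)-L+h)\le2G(h-C\rho(v_s))$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\ell/\delta\le C\delta t$ by \eqref{ellbound}.

(i) Put $\varsigma^2=1+\delta$, $c=\varsigma^2s-V(s)\in[0,2s]$ and $\chi^2=1-c/v_s$. Let $\widetilde V(r)=\varsigma^2r$ for $r\le s$ and $\widetilde V(r)=t-\chi^2v_r$ for $r\ge s$. Then $\widetilde V\ge V$. Apply (S) and follow the highest particle at time $s$. This shows that $\tM_t$ is stochastically larger than $\varsigma M_s+\chi M_s''$, with independent summands.

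We have $\chi=1-\frac c{2t}(1+O(\delta))$ and $m-\gamma(s)=\sqrt2t(1+O(\delta))$. So on the event in (i),
\[
\chi M_s''\ge m-\gamma(s)-c/\sqrt2+h/2-C\delta s.
\]
With probability at least $1/2$, $\varsigma M_s\ge\sqrt2s-C\rho(s)$. Finally, $\sqrt2s-\gamma(s)-c/\sqrt2=O(\delta s)$ by \eqref{gamma2}.

(ii) Put $\varsigma^2=1-\delta$, $c=v_s-\varsigma^2(t-s)\in[0,v_s]$ and $\chi^2=1+c/V(s)$. Let $\widetilde V=\chi^2V$ on $[0,s]$ and $\widetilde V(r)=t-\varsigma^2(t-r)$ for $r\ge s$. Again $\widetilde V\ge V$, so $\tM_t$ is stochastically larger than $\chi M_s'+\varsigma M_{t-s}$. On the event in (ii),
\[
\chi M_s'\ge m-(\gamma(t)-\gamma(s))+c/\sqrt2+h-C\delta v_s.
\]
With probability at least $1/2$, $\varsigma M_{t-s}\ge\sqrt2(t-s)-C\rho(v_s)$. Conclude by \eqref{gamma2} as before.
\end{proof}

From now on $C_0$ is a fixed, sufficiently large constant. The first proposition shows that particles stay below a curve slightly above $\beta$.

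\begin{proposition}\label{upper}
For every fixed $h\ge2$,
\[
\limsup_t\P\bigl(\exists s,k:\ \tilde x_k(s)\ge\beta(s)+C_0\rho(V(s)_*)+h\bigr)\le Ch\,\e^{-\sqrt2h}.
\]
\end{proposition}

\begin{proof}
If $v_s\ge\ell/\delta$, then $LV(s)/t\le\rho(V(s)_*)$, because $L\le\ell\le\delta t$. At such times the curve lies above $\gamma+h$, and Lemma \ref{ville} applies.

At the remaining times $V(s)_*=v_s$ and $\beta\ge\gamma-L-1$. Define $s_j$ by $t-s_j+v_{s_j}=j$, for integers $0\le j\le2t$. Then $v_{s_j}\ge j/3$ and $\gamma(s_j)-\gamma(s_{j+1})\le1$. Suppose that a particle crosses the curve at one of the remaining times in $[s_{j+1},s_j]$. It is then above $\gamma(s_j)-L+h-2+C_0\rho(v_{s_j})$. With conditional probability at least $1/2$, it has a descendant above this level at time $s_j$. By Lemma \ref{split}(ii), such a crossing has probability at most $4G(h-2+2\ln(2+j/3))$. Sum over $j$, using \eqref{G} and dominated convergence.
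\end{proof}

Now fix a large number $n$. Constants $C$ will not depend on $n$, and $o(1)$ refers to $t\uparrow\infty$ with $n$ fixed. Put
\[
y=n^4,\qquad z=n^2,\qquad\eps=\e^{-\sqrt2z},\qquad I=m+y-z+[0,1].
\]
Mark the particles at time $t$ independently with probability $\eps$. Let $w(s,x)$ be the probability that a particle at $x$ at time $s$ has a marked descendant in $I$. Our aim is to compute $\Pi_t=w(0,0)$.

Put $\tau(s)=\min(s,v_s)$, so that $\tau(s)\ge s_*/2$. The second proposition shows that particles slightly below $\beta+y$ are unlikely to succeed.

\begin{proposition}\label{lower}
If $x\le\beta(s)+y-z(1-V(s)/t)-n/2-C_0\rho(\tau(s))$, then $w(s,x)\le C\e^{-n/4}(2+\tau(s))^{-2}$.
\end{proposition}

\begin{proof}
Let $s\ge\ell/\delta$, and use Lemma \ref{ville} with $h=y-1-L$. An unstopped particle in $I$ has weight at least $\e^{-\theta(t)(z-1)}\ge\eps$. Hence $w(s,x)\le\e^{-\theta(s)(\gamma(s)+h-x)}$. Since $Lv_s/t\le\rho(\tau(s))$, we have $\gamma(s)+h-x\ge n/2-1+(C_0-1)\rho(\tau(s))$. This gives the claim.

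Let $s<\ell/\delta$. Then $\tau(s)=s$, $\beta(s)\le\gamma(s)+1$ and $zV(s)/t\le1$. Therefore
\[
w(s,x)\le\P\bigl(M_s''\ge m-\gamma(s)+n/2-2+C_0\rho(s)\bigr).
\]
Apply Lemma \ref{split}(i) and \eqref{G}.
\end{proof}

\subsection{Computation of the main term}
Let
\[
f(v)=10C_0\bigl(\min(\delta v_*,\ell)+\ln(1+v_*/n)\bigr).
\]
For large $n$ we have $10C_0\rho(v_*)\le f(v)+n/2$. We write $\mathcal R$ for any quantity bounded in absolute value by
\[
C\bigl(\delta\ell+\sqrt{\delta\ell}+n^{-1/2}\bigr)+o(1).
\]
For this $f$ and $\delta'=C\delta$, the integral in Lemma \ref{bridge}(ii) is of the form $\mathcal R$; here we use $\ln t\le2\ell$.

Let $\mathcal N(x)=\eps\,\e^t\varphi_t(m+y-z+x)$ for $x\in[0,1]$. Recall that $m=\gamma(t)-L$, $\gamma(t)/t=\sqrt2+O(\delta)$ and $|L|\le\ell\le\delta t$. By \eqref{CM} and Lemma \ref{bridge}(iii), for $y',z'$ in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{main}
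\mathcal N(x)\,p_{b_0}(y',z')=\sqrt{2/\pi}\,y'z'\,\e^{-\sqrt2(y+x)}\,\e^{\sqrt2L-\ell+\mathcal R}.
\end{equation}
Put $a_n=\sqrt{2/\pi}\,yz\,\e^{-\sqrt2y}\int_0^1\e^{-\sqrt2x}dx$.

\begin{proposition}\label{two}
$a_n\e^{\sqrt2L-\ell+\mathcal R}\le\Pi_t\le a_n\e^{\sqrt2L-\ell+\mathcal R}+\e^{-\sqrt2y}$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Apply Proposition \ref{upper} with $h=y+n/2$. For large $n$ and $t$, the curve $\beta+f\circ V+y+n$ is crossed with probability at most $\e^{-\sqrt2y}$. By the many-to-one lemma, the expected number of marked particles in $I$ that stayed below this curve is
\[
\int_0^1\mathcal N(x)\,p_{b_0+f}(y+n,z+n-x)\,dx.
\]
Use Lemma \ref{bridge}(ii) with $b=b_0+f$, and then \eqref{main}.

\emph{Lower bound.} By \eqref{FK}, with $\xi_s=B_{V(s)}$,
\[
\Pi_t=\eps\,\e^t\,\E\Bigl[\exp\Bigl(-\int_0^t\bigl(1-\kk(w(s,\xi_s))\bigr)ds\Bigr);\ \xi_t\in I\Bigr].
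\]
Let $b_1(v)=\min(b_0(v),v)$. Keep only the paths such that, for all $s$ and $v=V(s)$,
\begin{equation}\label{keep}
\xi_s\le mv/t+b_1(v)-f(v)+y-n-z(1-v/t).
\end{equation}
We check that these paths satisfy the hypothesis of Proposition \ref{lower} at every time.
\begin{itemize}
\item If $s\le10v$, then $\tau(s)\le10v_*$, so $C_0\rho(\tau(s))\le f(v)+n/2$. Also $mv/t+b_1(v)\le\beta(s)$.
\item If $s>10v$, then $\beta(s)-mv/t-b_1(v)\ge s/\theta(t)-(1+\sqrt2)v\ge s/3$. Also $C_0\rho(\tau(s))\le s/3+n/2$.
\end{itemize}
Since $1-\kk(w)\le Kw$, the integral in the exponent is at most $C\e^{-n/4}$ on \eqref{keep}. Hence
\[
\Pi_t\ge\e^{-C\e^{-n/4}}\int_0^1\mathcal N(x)\,p_{b_1-f}(y',z')\,dx,\qquad y'=y-z-n,\quad z'=z-n-x.
\]
Lemma \ref{bridge}(ii) gives $p_{b_1-f}\ge\e^{\mathcal R}p_{b_1}$. By (M),
\[
p_{b_1}(y',z')\ge p_{b_0}(y',z')\,\P(\zeta(v)\ge-v\ \forall v)\ge(1-\e^{-2y'})\,p_{b_0}(y',z').
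\]
Now apply \eqref{main}, noting that $y'z'=yz(1+O(1/n))$.
\end{proof}

\subsection{Conclusion of the proof}
Suppose that $L=\ell$ along a sequence of horizons. Since $\ell\to\infty$ and $\mathcal R=o(\ell)$, the lower bound in Proposition \ref{two} would give $\Pi_t\to\infty$. This is impossible, so $m=m_t$ for large $t$.

By Theorem \ref{thm:ext}, $\Pi_t$ then converges to a number $\pi_n$ which is the same for all families covered by Theorem \ref{thm:cent}. For standard BBM we have $\delta\ell\to0$ and $\sqrt2L-\ell\to-\sqrt2y_*$. Since $\e^{-\sqrt2y}=O(n^{-6}a_n)$, Proposition \ref{two} for standard BBM gives
\[
\pi_n=a_n\,\e^{-\sqrt2y_*+O(n^{-1/2})}.
\]
For a general family, the same proposition now gives $\sqrt2L-\ell+\sqrt2y_*=\mathcal R$. This means that $m_t=m_t^*+y_*+\mathcal R$. Letting $n\uparrow\infty$ proves the expansion of $m_t$. The last assertion of Theorem \ref{thm:cent} follows from Theorem \ref{thm:ext}.\qed

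\begin{remark}
Suppose that $\bar V$ has a bounded number of linear pieces. Restricting \eqref{ell} to paths with $\zz\ge-1$ everywhere and $0\le\zz\le1$ at the corners gives $\ell_t=O(\ln t)$. This justifies the third case listed after Theorem \ref{thm:cent}. In the first case $\delta_t=0$, and the second follows from the bound on $\ell_t$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}
Let $V$ be concave, so that $D=0$, and let $\mathfrak e$ be a Brownian excursion of length $t$. We have $\P(\zz\ge-1)\sim2/t$. By (M), conditionally on this event, $1+\zz$ lies stochastically between $\mathfrak e$ and $\mathfrak e+1$. The total mass of $d\theta$ tends to zero, so
\begin{equation}\label{exc}
\e^{-\ell_t}\sim t^{-3/2}\,\E\exp\Bigl(-\int_0^t\mathfrak e(V(s))\,d\theta(s)\Bigr).
\end{equation}

(a) By the preceding remark, $\delta_t\ell_t\to0$. Put $t_i=\sigma_i^2t/2$. If $a\ge0$, then $\theta$ has a single jump, of size $\sqrt2a\,t^{-1/2}(1+o(1))$. Also $\mathfrak e(t_1)$ has the law of $\sqrt{t_1t_2/t}$ times the norm of a standard Gaussian vector in $\R^3$. So the expectation in \eqref{exc} is asymptotic to
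\[
\sqrt{2/\pi}\int_0^\infty r^2\e^{-r^2/2-ar/\sqrt2}\,dr=2\e^{a^2/4}\,\E\bigl[((N-a/\sqrt2)^+)^2\bigr].
\]
Here we used that the integral is regularly varying as $a\uparrow\infty$.

If $a<0$, then $\theta$ is constant. As a function of $V(s)$, $D$ is a tent of height $|a|\sqrt t/(2\sqrt2)$ with apex at $t_1$. Let $Y=1+D(t/2)+\zz(t_1)$. Conditioning on $Y$, the probability in \eqref{ell} is
\[
\E\bigl[(1-\e^{-2Y/t_1})(1-\e^{-2Y/t_2});\,Y>0\bigr]\sim\frac{16}{t^2}\E\bigl[(Y^+)^2\bigr]\sim\frac4t\,\E\bigl[((N-a/\sqrt2)^+)^2\bigr].
\]

(b) Here $\delta_t=t^{-\alpha}$ and $d\theta=\sqrt2\,\delta_tt^{-1}(1+O(\delta_t))\,dV$. Let $\mathcal A$ be the area under an excursion of length one. By scaling, the expectation in \eqref{exc} equals $\E\,\e^{-q\mathcal A}$ for some $q=\sqrt2\,t^{1/2-\alpha}(1+O(\delta_t))$. It is known \cite{Jan} that
\[
\E\,\e^{-q\mathcal A}=\sqrt{2\pi}\,q\sum_{j\ge1}\exp\bigl(-2^{-1/3}\omega_jq^{2/3}\bigr),
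\]
where the $-\omega_j$ are the zeros of the Airy function. Therefore
\[
\ell_t=\omega_1t^{(1-2\alpha)/3}\bigl(1+O(t^{-\alpha})\bigr)+(1+\alpha)\ln t-\ln(2\sqrt\pi)+o(1).
\]
So $\delta_t\ell_t$ has order $t^{(1-5\alpha)/3}$, and Theorem \ref{thm:cent} gives the claim.\qed

\end{document}
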